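\documentclass{article}
\usepackage[left=3cm, right=3cm, bottom=4cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\ev}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mGn}{\mathcal{G}^{(n)}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\vm}{\vec{m}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vmn}{\vec{m}^{(n)}}
\newcommand{\vun}{\vec{u}^{(n)}}
\newcommand{\dlp}{d_{\mathrm{LP}}}
\newcommand{\ER}{Erd\H{o}s--R\'{e}nyi}

\title{A Short Proof of the Slepian--Wolf Theorem for Graphical Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

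\begin{document}
\maketitle

\begin{abstract}
Graphical data consists of a graph together with marks on its vertices and edges. Delgosha and Anantharam determined the rates at which separate encoders can compress correlated data of this kind, for sparse marked \ER{} and configuration model ensembles. Their answer is expressed through the marked Bordenave--Caputo entropy. We give a short proof of their theorem. It rests on two bounds for a single marginal of the source: there are not too many typical graphs, and none of them is too likely. These bounds evaluate the entropy from its definition and give an asymptotic equipartition property. One binning argument then covers both ensembles and any number of sources. The proof also yields a strong converse and removes a hypothesis on the configuration model.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Records of a social or biological network are indexed by vertices and edges, and different parts of such a record are often held at different sites. One then wants each site to compress its own part in such a way that a central decoder can recover the whole. For time series, the rates at which this is possible are given by the Slepian--Wolf theorem \cite{SW}.

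Delgosha and Anantharam \cite{DA} proved a counterpart for sparse marked \ER{} and configuration model ensembles. Here a message length has two relevant terms, of orders $n\log n$ and $n$, where $n$ is the number of vertices. Average degrees govern the first term. The second is governed by the marked BC entropy, which was introduced for unmarked graphs by Bordenave and Caputo \cite{BC} and extended to marked graphs in \cite{DAent}. The proof in \cite{DA}, the only one we know of, treats the two ensembles separately. For each, it counts the typical ways of completing one marginal to a joint graph, and it bounds the Shannon entropy of the source conditioned on correct decoding. It uses an asymptotic enumeration of graphs with given degrees, and it identifies the resulting constants as BC entropies through a general formula \cite[Theorem~3]{DAent}.

We prove the same theorem without these steps, by studying one marginal at a time. We bound the number of its typical graphs and the probability of each of them. For the \ER{} ensemble both bounds are read off from the probability of a graph. For the configuration model both come from one product weight, which is nearly constant on typical graphs and dominates their probabilities. The two bounds give the value of the BC entropy and an asymptotic equipartition property (AEP). The conditional counts needed for coding then follow by dividing one probability by another.

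Several ingredients are due to others. Deriving a Slepian--Wolf region from an AEP by random binning goes back to Cover \cite{Cover}. Our two coding arguments are the information spectrum arguments of Miyake and Kanaya \cite{MK}; see also \cite[Chapter~7]{Han}. Baker and Dettmann \cite{BD} recently took this route for soft random geometric graphs, at the leading order of the entropy. Doku-Amponsah \cite{Doku} proved AEPs for colored random graphs with conditionally independent edges. We use the pairing model of Bollob\'as \cite{Bol} and the observation of Fountoulakis \cite{Fou} that a randomly thinned pairing is again uniform on the surviving half-edges; see also \cite{JanPerc}. What we add is the weight argument of Section~\ref{sec:cm} and its use in Section~\ref{sec:aep} to obtain the AEP and the BC entropy together.

Section~\ref{sec:problem} sets up the problem. Sections~\ref{sec:lwc} and~\ref{sec:bc} recall local weak convergence and the marked BC entropy. Section~\ref{sec:main} states and proves the theorem. The appendices prove two standard facts about random graphs. We quote only the local limits of the two unmarked ensembles, the fact that the BC entropy is well defined, Stirling's formula, and the bound \eqref{eq:types} below.

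We write $[n]:=\{1,\dots,n\}$ and use natural logarithms, with $0\log 0=0$ and $0^0=1$. Shannon entropy is denoted by $H$ and relative entropy by $\mathrm{KL}$. The number of perfect matchings of $2l$ points is $(2l-1)!!:=(2l)!/(2^l\,l!)$. If $Q'$ is a possible empirical distribution of $N$ i.i.d.\ samples from a law $Q$ on $s$ points, then by \cite[Theorem~11.1.4]{CT},
\begin{equation}
\label{eq:types}
\pr{\text{the empirical distribution equals } Q'}\ \ge\ (N+1)^{-s}\,e^{-N\,\mathrm{KL}(Q'\|Q)}.
\end{equation}

\section{Problem Statement}
\label{sec:problem}

A marked graph is a simple graph whose edges and vertices are labeled from finite sets $\Xi$ and $\Theta$. For a finite marked graph $g$, let $m_g(x)$ be the number of edges marked $x$ and $u_g(\theta)$ the number of vertices marked $\theta$. These numbers form the count vectors $\vm_g$ and $\vu_g$.

Fix the number of sources $k\ge2$. Source $i$ is a marked graph on $[n]$ with mark sets $\Xi_i$ and $\Theta_i$. For nonempty $A\subseteq[k]$, a tuple $(g_i)_{i\in A}$ of such graphs is identified with its superposition $g_A$. In $g_A$, each vertex carries the tuple of its marks, and two vertices are adjacent if they are adjacent in some $g_i$ with $i\in A$. An edge carries the tuple of its marks, with a blank symbol $\circ_i$ in position $i$ if it is missing from $g_i$. The mark sets of $g_A$ are therefore
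\[
\Theta_A:=\prod_{i\in A}\Theta_i,\qquad
\Xi_A:=\prod_{i\in A}(\Xi_i\cup\{\circ_i\})\setminus\{(\circ_i)_{i\in A}\}.
\]
Let $\mGn_A$ be the set of graphs on $[n]$ with these mark sets. For $g\in\mGn_{[k]}$ we call $g_A$ a \emph{marginal} of $g$.

The data is a random element $G$ of $\mGn_{[k]}$, and $P_A$ denotes the law of $G_A$. We usually leave the dependence on $n$ out of the notation.

\begin{definition}
A code with sizes $L_1,\dots,L_k$ consists of encoders $f_i:\mGn_i\to[L_i]$ and a decoder $\psi:\prod_i[L_i]\to\mGn_{[k]}$. Its error probability is $P_e:=\pr{\psi(f_1(G_1),\dots,f_k(G_k))\neq G}$.
\end{definition}

\begin{definition}
A tuple $(\alpha_i,R_i)_{i\in[k]}$ of pairs of reals is achievable if some sequence of codes has $P_e\to0$ and
\begin{equation}
\label{eq:rate}
\limsup_{n\to\infty}\frac{\log L_i-\alpha_i n\log n-R_in}{n}\le0,\qquad i\in[k].
\end{equation}
The rate region $\mR$ is obtained from the set of achievable tuples by taking, for each fixed $(\alpha_i)_{i\in[k]}$, the closure in $(R_i)_{i\in[k]}$.
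\end{definition}

In both ensembles of \cite{DA}, one first draws an unmarked graph $F$ on $[n]$. The graph $G$ is then formed by marking the edges and vertices of $F$ independently, with laws $\vec\gamma$ on $\Xi_{[k]}$ and $\vec q$ on $\Theta_{[k]}$.

\textbf{The \ER{} ensemble:} For a fixed $p>0$, each pair of vertices is an edge of $F$ independently with probability $p/n$. The parameters $p_x$ of \cite{DA} are the products $p\gamma_x$.

\textbf{The configuration model ensemble:} Fix a law $\vec r$ on $\{0,\dots,\Delta\}$ with $r_0<1$. For each $n$ we are given a sequence of $n$ degrees in $\{0,\dots,\Delta\}$, with even sum $2m_n$ and with empirical distribution $\vec r^{\,(n)}=\vec r+O(n^{-1/2})$. The graph $F$ is uniform among the simple graphs on $[n]$ whose empirical degree distribution is $\vec r^{\,(n)}$.

Our only assumption on the marks is that every source has edges, meaning that $\vec\gamma$ gives positive mass to $\{x:x_i\ne\circ_i\}$ for each $i$. The hypotheses of \cite{DA} imply this.

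\section{The Framework of Local Weak Convergence}
\label{sec:lwc}

Let $\mG_*$ be the set of isomorphism classes of connected, locally finite, rooted marked graphs with given mark sets. The distance between two classes is $1/(1+h)$, where $h$ is the supremum of the depths at which the neighborhoods of the roots are isomorphic, and $h=0$ if there is no such depth. This makes $\mG_*$ a Polish space, so the L\'evy--Prokhorov distance $\dlp$ metrizes weak convergence of laws on it. For a finite marked graph $g$, let $U(g)$ be the law of the component of a uniformly chosen vertex, rooted at that vertex.

Let $X$ be Poisson with mean $p$ in the \ER{} case, and let $X$ have law $\vec r$ in the configuration model case. Consider the Galton--Watson tree in which the root has $X$ children and every other vertex has $j$ children with probability $(j+1)\pr{X=j+1}/\ev{X}$. In both ensembles, $U(F)$ converges in probability to the law of this tree \cite[Chapters~2 and~4]{vdH}. Mark the tree independently using $\vec\gamma$ and $\vec q$, pass to the marginal on $A$, and keep the component of the root. We call the resulting law $\mu_A$. The following standard consequence is proved in Appendix~\ref{app:lwc}.

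\begin{lem}
\label{lem:lwc}
For every nonempty $A\subseteq[k]$, we have $\dlp(U(G_A),\mu_A)\to0$ in probability.
\end{lem}

It helps to describe a marginal directly. For fixed $A$, let $\beta>0$ be the $\vec\gamma$-probability that an edge mark is not blank on all of $A$. Let $\nu$ be the law of its projection to $\Xi_A$ given this event, and let $\pi$ be the projection of $\vec q$ to $\Theta_A$. Then $G_A$ arises from $F$ by keeping each edge independently with probability $\beta$, and marking the kept edges and the vertices independently with laws $\nu$ and $\pi$. The degree $Y$ of the root under $\mu_A$ is binomial with parameters $X$ and $\beta$, given $X$. We denote its law by $\rho$ and its mean by $d_A=\beta\,\ev{X}>0$.

\section{The BC Entropy}
\label{sec:bc}

Let $\mu$ be a law on $\mG_*$ whose mean root degree is positive and finite. Let $d_x$ be the mean number of edges marked $x$ at the root, and let $\pi_\theta$ be the probability that the root is marked $\theta$. A sequence of count vectors $(\vmn,\vun)$ is \emph{adapted} to $\mu$ if the following conditions hold:
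\begin{itemize}
\item $\|\vmn\|_1\le\binom n2$ and $\|\vun\|_1=n$;
\item $m^{(n)}(x)/n\to d_x/2$ and $u^{(n)}(\theta)/n\to\pi_\theta$ for all $x$ and $\theta$;
\item every coordinate whose limit is zero vanishes for all $n$.
\end{itemize}
Let $\mGn_{\vm,\vu}(\mu,\epsilon)$ be the set of marked graphs $g$ on $[n]$ with $\vm_g=\vm$, $\vu_g=\vu$ and $\dlp(U(g),\mu)<\epsilon$.

\begin{definition}[\cite{BC,DAent}]
\label{def:bc}
For an adapted sequence $(\vmn,\vun)$, the marked BC entropy of $\mu$ is
\[
\Sigma(\mu):=\lim_{\epsilon\downarrow0}\ \limsup_{n\to\infty}\ \frac{\log|\mGn_{\vmn,\vun}(\mu,\epsilon)|-\|\vmn\|_1\log n}{n}.
\]
\end{definition}

By \cite[Theorem~2]{DAent}, this value does not depend on the adapted sequence, and it is unchanged if $\limsup$ is replaced by $\liminf$. We use no other property of $\Sigma$.

With $\nu$, $\pi$, $Y$ and $\rho$ associated to $A$ as in Section~\ref{sec:lwc}, put
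\begin{equation}
\label{eq:J}
J_A:=\frac{d_A}{2}H(\nu)+H(\pi)+\frac{d_A}{2}\log\frac{d_A}{e}-\ev{\log\big(\rho(Y)\,Y!\big)},
\qquad
\Phi_A:=\frac{d_A}{2}\,n\log n+nJ_A.
\end{equation}
The number $J_A$ is finite. Indeed, $Y$ is bounded in the configuration model case. In the \ER{} case $\rho(j)j!=e^{-d_A}d_A^{\,j}$, so the expectation in \eqref{eq:J} equals $d_A\log(d_A/e)$.

The next proposition contains everything we need to know about the ensembles. It is proved in Sections~\ref{sec:aep}--\ref{sec:cm}.

\begin{prop}
\label{prop:aep}
For either ensemble and every nonempty $A\subseteq[k]$, we have $\Sigma(\mu_A)=J_A$ and
\begin{equation}
\label{eq:aep}
\frac1n\big(\log P_A(G_A)+\Phi_A\big)\to0\quad\text{in probability.}
\end{equation}
\end{prop}

For the empty set we take $G_\emptyset$ to be a constant and set $d_\emptyset=\Sigma(\mu_\emptyset)=\Phi_\emptyset=0$. The conditional marked BC entropy is $\Sigma(\mu_A|\mu_{A^c}):=\Sigma(\mu_{[k]})-\Sigma(\mu_{A^c})$.

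\section{Main Results}
\label{sec:main}

Let $\succeq$ denote the lexicographic order on pairs of reals. Thus $(\alpha,R)\succeq(\alpha',R')$ holds exactly when $\alpha n\log n+Rn\ge\alpha'n\log n+R'n$ for all large $n$.

\begin{thm}
\label{thm:main}
For either ensemble, $(\alpha_i,R_i)_{i\in[k]}$ belongs to $\mR$ if and only if
\begin{equation}
\label{eq:region}
\Big(\sum_{i\in A}\alpha_i,\ \sum_{i\in A}R_i\Big)\succeq\Big(\frac{d_{[k]}-d_{A^c}}{2},\ \Sigma(\mu_A|\mu_{A^c})\Big)
\qquad\text{for all nonempty }A\subseteq[k].
\end{equation}
Moreover, if \eqref{eq:region} fails, then every sequence of codes satisfying \eqref{eq:rate} has $P_e\to1$.
\end{thm}

For $k=2$, the conditions read
\begin{align*}
(\alpha_1,R_1)&\succeq\big((d_{1,2}-d_2)/2,\ \Sigma(\mu_1|\mu_2)\big),\\
(\alpha_2,R_2)&\succeq\big((d_{1,2}-d_1)/2,\ \Sigma(\mu_2|\mu_1)\big),\\
(\alpha_1+\alpha_2,R_1+R_2)&\succeq\big(d_{1,2}/2,\ \Sigma(\mu_{1,2})\big).
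\end{align*}
This is the main theorem of \cite{DA}, Theorem~3 there. The case of general $k$ is Theorem~4 there.

\begin{rem}
The final assertion of Theorem~\ref{thm:main} is a strong converse, which is not stated in \cite{DA}. Also, for the configuration model, \cite{DA} requires every proper marginal to miss a positive fraction of the edges. We do not need this hypothesis.
\end{rem}

We first deduce the theorem from Proposition~\ref{prop:aep}. Put
\[
t_A:=\Phi_{[k]}-\Phi_{A^c}=\frac{d_{[k]}-d_{A^c}}{2}\,n\log n+n\,\Sigma(\mu_A|\mu_{A^c}),
\qquad L_A:=\prod_{i\in A}L_i.
\]
Given $\eta>0$, let $\mS$ be the set of $g\in\mGn_{[k]}$ such that $|\log P_A(g_A)+\Phi_A|\le\eta n$ for all $A\subseteq[k]$. By \eqref{eq:aep}, $\pr{G\in\mS}\to1$. Dividing $P_{[k]}(g)$ by $P_{A^c}(g_{A^c})$ gives
\begin{equation}
\label{eq:cond}
e^{-t_A-2\eta n}\ \le\ \pr{G=g\mid G_{A^c}=g_{A^c}}\ \le\ e^{-t_A+2\eta n},\qquad g\in\mS.
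\end{equation}

\subsection{Proof of Achievability}

Assume \eqref{eq:region} and fix $\eta>0$. Let $\lambda_i:=\alpha_in\log n+(R_i+3\eta)n$ and $L_i:=\lceil e^{\lambda_i}\rceil$. For large $n$ we have $\sum_{i\in A}\lambda_i\ge t_A+3\eta n$ for every nonempty $A$. Since $\mS$ is nonempty, the lower bound in \eqref{eq:cond} forces $t_A+2\eta n\ge0$. Hence $\lambda_i\ge0$ and $L_i\le2e^{\lambda_i}$, so \eqref{eq:rate} holds with $R_i+3\eta$ in place of $R_i$.

Choose all the values $f_i(g_i)\in[L_i]$ independently and uniformly. The decoder outputs any member of $\mS$ that produces the received messages, or an arbitrary graph if there is none. If $g\in\mS$ is decoded wrongly, then some other $g'\in\mS$ produces the same messages. Let $A:=\{i:g'_i\ne g_i\}$, so that $g'_{A^c}=g_{A^c}$. For given $g$ and $A$, the lower bound in \eqref{eq:cond} allows at most $e^{t_A+2\eta n}$ such graphs $g'$. Each produces the same messages as $g$ with probability $1/L_A\le e^{-t_A-3\eta n}$. The average of $P_e$ over the choice of encoders is therefore at most
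\[
\pr{G\notin\mS}+2^ke^{-\eta n}\to0.
\]
For each $n$ some code does at least as well as the average, so $(\alpha_i,R_i+3\eta)_{i\in[k]}$ is achievable. Letting $\eta\downarrow0$ shows that $(\alpha_i,R_i)_{i\in[k]}\in\mR$.

\subsection{Proof of the Converse}

Suppose that \eqref{eq:region} fails for some $A$, and take codes satisfying \eqref{eq:rate}. Then there is an $\eta>0$ such that $\log L_A\le t_A-3\eta n$ for all large $n$. Fixing $G_{A^c}$ fixes the messages of the encoders outside $A$, so at most $L_A$ graphs with this marginal are decoded correctly. By the upper bound in \eqref{eq:cond},
\[
1-P_e\ \le\ \pr{G\notin\mS}+L_A\,e^{-t_A+2\eta n}\ \le\ \pr{G\notin\mS}+e^{-\eta n}\to0.
\]
This proves the strong converse, and in particular every achievable tuple satisfies \eqref{eq:region}. For fixed $(\alpha_i)$, the conditions \eqref{eq:region} define a closed set of vectors $(R_i)$. They therefore hold throughout $\mR$.

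\subsection{Proof of Proposition~\ref{prop:aep}}
\label{sec:aep}

From now on $A$ is fixed, and we write $P,\mu,d,J,\Phi$ for $P_A,\mu_A,d_A,J_A,\Phi_A$. Let $\mT(\epsilon)$ be the set of $g\in\mGn_A$ such that $\dlp(U(g),\mu)<\epsilon$ and, for all $x$ and $\theta$,
\begin{equation}
\label{eq:counts}
|m_g(x)-nd\nu_x/2|\le\nu_x\,n^{2/3},\qquad |u_g(\theta)-n\pi_\theta|\le\pi_\theta\,n^{2/3}.
\end{equation}
Each mark count of $G_A$ is binomial, with variance $O(n)$ and with mean within $O(n^{1/2})$ of the center in \eqref{eq:counts}. Marks of probability zero never occur. Chebyshev's inequality and Lemma~\ref{lem:lwc} thus give
\begin{equation}
\label{eq:whp}
\pr{G_A\in\mT(\epsilon)}\to1\qquad\text{for every }\epsilon>0.
\end{equation}
The two bounds announced in the introduction are as follows.

\begin{lem}
\label{lem:two}
For every $\eta>0$ and all sufficiently small $\epsilon>0$, we have, for all large $n$,
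\[
|\mT(\epsilon)|\le e^{\Phi+\eta n}
\qquad\text{and}\qquad
\max_{g\in\mT(\epsilon)}P(g)\le e^{-\Phi+\eta n}.
\]
\end{lem}

We prove this lemma in the next two subsections. Assume it for now. The second bound and \eqref{eq:whp} show that $P(G_A)\le e^{-\Phi+\eta n}$ with probability tending to one. The first bound gives
\[
\pr{P(G_A)<e^{-\Phi-2\eta n}}\le\pr{G_A\notin\mT(\epsilon)}+e^{-\eta n}\to0.
\]
Since $\eta$ is arbitrary, \eqref{eq:aep} follows.

To evaluate $\Sigma(\mu)$, use \eqref{eq:whp} to choose $\epsilon_n\downarrow0$ with $\pr{G_A\in\mT(\epsilon_n)}\to1$. For large $n$, let $(\vmn,\vun)$ be a most frequent pair of count vectors among the graphs in $\mT(\epsilon_n)$. By \eqref{eq:counts}, this sequence is adapted to $\mu$ and satisfies $\|\vmn\|_1\log n=\frac d2n\log n+o(n)$. Now take $\eta$ and $\epsilon$ as in Lemma~\ref{lem:two}. For large $n$ we have $\mT(\epsilon_n)\subseteq\mT(\epsilon)$, so the second bound gives $|\mT(\epsilon_n)|\ge\frac12e^{\Phi-\eta n}$. There are only $n^{O(1)}$ pairs of count vectors, and hence
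\[
n^{-O(1)}e^{\Phi-\eta n}\ \le\ |\mGn_{\vmn,\vun}(\mu,\epsilon)|\ \le\ |\mT(\epsilon)|\ \le\ e^{\Phi+\eta n}.
\]
By Definition~\ref{def:bc}, $|\Sigma(\mu)-J|\le\eta$. Thus $\Sigma(\mu)=J$, which proves the proposition.

\subsection{Proof of Lemma~\ref{lem:two} for the \ER{} Case}
\label{sec:er}

In this subsection and the next, $l$ denotes the number of edges of $g$, and
\[
M(g):=\prod_x\nu_x^{m_g(x)}\prod_\theta\pi_\theta^{u_g(\theta)}
\]
is the probability of its marking. All error terms are uniform over $g\in\mT(\epsilon)$. For such $g$, \eqref{eq:counts} gives
\begin{equation}
\label{eq:marks}
l=\frac{nd}{2}+O(n^{2/3}),\qquad \log M(g)=-n\Big(\frac d2H(\nu)+H(\pi)\Big)+o(n).
\end{equation}

In the \ER{} case, $P(g)=(d/n)^l(1-d/n)^{\binom n2-l}M(g)$. So, for $g\in\mT(\epsilon)$,
\[
\log P(g)=-\frac d2n\log n+\frac{nd}{2}\log\frac de+\log M(g)+o(n)=-\Phi+o(n).
\]
This gives the second bound of the lemma. The first follows because $P$ has total mass one.

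\subsection{Proof of Lemma~\ref{lem:two} for the Configuration Model}
\label{sec:cm}

We use the pairing model. Given degrees $D_1,\dots,D_n$ with sum $2m$, attach $D_v$ half-edges to each vertex $v$. A \emph{pairing} is a perfect matching of the half-edges, and it defines a multigraph on $[n]$. Each simple graph with these degrees comes from exactly $\prod_vD_v!$ of the $(2m-1)!!$ pairings. We need the following crude estimate, which is proved in Appendix~\ref{app:simple}. A constant lower bound is in fact known \cite{Bol,JanSimple}.

\begin{lem}
\label{lem:simple}
There is a constant $C=C(\Delta)$ such that, if all degrees are at most $\Delta$ and $m$ is large enough in terms of $\Delta$, a uniform pairing gives a simple graph with probability at least $\frac12m^{-C}$.
\end{lem}

Fix $\eta>0$. Put $w(j):=\rho(j)\,j!+\delta$ for all integers $j\ge0$, where $\delta>0$ is so small that
\begin{equation}
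\label{eq:delta}
e\delta\le\eta,\qquad 0\le\ev{\log w(Y)}-\ev{\log\big(\rho(Y)\,Y!\big)}\le\eta.
\end{equation}
To a graph $g\in\mGn_A$ with $l$ edges and degrees $a_1,\dots,a_n$, assign the weight
\[
W(g):=\frac{M(g)}{(2l-1)!!}\prod_{v=1}^nw(a_v).
\]
We show that, for sufficiently small $\epsilon$ and all large $n$,
\begin{enumerate}
\item[(a)] $\sum_gW(g)\le e^{\eta n}$;
\item[(b)] $|\log W(g)+\Phi|\le3\eta n$ for all $g\in\mT(\epsilon)$;
\item[(c)] $P(g)\le e^{\eta n}\,W(g)$ for all $g\in\mT(\epsilon)$.
\end{enumerate}
Then (a) and (b) give $|\mT(\epsilon)|\le e^{\Phi+4\eta n}$, while (b) and (c) give $P(g)\le e^{-\Phi+4\eta n}$ on $\mT(\epsilon)$. This is Lemma~\ref{lem:two} with $4\eta$ in place of $\eta$.

\begin{proof}[Proof of (a)]
The factor $M$ sums to one over the markings of any unmarked graph. At most $(2l-1)!!/\prod_va_v!$ simple graphs have degrees $a_1,\dots,a_n$. Summing over degree sequences,
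\[
\sum_gW(g)\le\Big(\sum_{j\ge0}\frac{w(j)}{j!}\Big)^n=(1+e\delta)^n\le e^{\eta n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
Stirling's formula gives $\log(2l-1)!!=l\log(2l/e)+O(1)$. Together with \eqref{eq:marks} and \eqref{eq:J}, this yields
\[
\log W(g)+\Phi=\sum_{v=1}^n\log w(a_v)-n\,\ev{\log\big(\rho(Y)\,Y!\big)}+o(n).
\]
The function $w$ is positive, and it equals $\delta$ beyond $\Delta$. So $\log w$, evaluated at the degree of the root, is a bounded continuous function on $\mG_*$. Its integral against $U(g)$ is $\frac1n\sum_v\log w(a_v)$, and its integral against $\mu$ is $\ev{\log w(Y)}$. For small enough $\epsilon$, these differ by at most $\eta$ whenever $\dlp(U(g),\mu)<\epsilon$. Now apply \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of (c)]
Write $m=m_n$ and $b(N,j):=\binom Nj\beta^j(1-\beta)^{N-j}$, with $b(N,j):=0$ for $j>N$. We may assume that $P(g)>0$. Then $l\le m$, and $l=m$ if $\beta=1$. We claim that
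\begin{equation}
\label{eq:binom}
b(2m,2l)=e^{-o(n)}.
\end{equation}
If $\beta=1$, the left side equals one. Otherwise \eqref{eq:binom} follows from \eqref{eq:types}, since $l/m\to d/\ev{X}=\beta$.

We now generate $G_A$ from independent degrees. Draw $D_1,\dots,D_n$ i.i.d.\ with law $\vec r^{\,(n)}$, and let $\mE_0$ be the event that their empirical distribution is exactly $\vec r^{\,(n)}$. On $\mE_0$ there are $2m$ half-edges. Pair them uniformly, and keep each pair independently with probability $\beta$. Let $F'$ be the multigraph of kept pairs, and let $\mE\subseteq\mE_0$ be the event that the full pairing gives a simple graph.

By \eqref{eq:types} and Lemma~\ref{lem:simple}, $\pr{\mE}\ge n^{-O(1)}$. Given $\mE$, the graph of the full pairing has the law of $F$, because all simple graphs with empirical degree distribution $\vec r^{\,(n)}$ arise with the same probability. If $\bar g$ denotes $g$ without its marks, it follows that
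\begin{equation}
\label{eq:uncond}
P(g)=M(g)\,\pr{F'=\bar g\mid\mE}\le n^{O(1)}M(g)\,\pr{F'=\bar g,\ \mE_0}.
\end{equation}

Fix degrees $D=(D_v)$ for which $\mE_0$ holds. There are $\binom{2m}{2l}(2l-1)!!$ ways to form $l$ disjoint pairs of half-edges. By symmetry, all of them are equally likely to be the set of kept pairs. Exactly $\prod_v\binom{D_v}{a_v}a_v!$ of them give $\bar g$. Hence
\[
\pr{F'=\bar g\mid D}\ \le\ \frac{\prod_v\binom{D_v}{a_v}a_v!}{\binom{2m}{2l}(2l-1)!!}
\ =\ \frac{\prod_vb(D_v,a_v)\,a_v!}{b(2m,2l)\,(2l-1)!!},
\]
where we multiplied numerator and denominator by $\beta^{2l}(1-\beta)^{2m-2l}$. The last denominator does not depend on $D$. We average over $D$, drop the restriction to $\mE_0$, and use independence to get
\[
\pr{F'=\bar g,\ \mE_0}\le\frac{\prod_v\rho_n(a_v)\,a_v!}{b(2m,2l)\,(2l-1)!!},
\qquad\text{where }\rho_n(j):=\sum_{i=0}^\Delta r^{(n)}_i\,b(i,j).
\]
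The laws $\rho_n$ are supported on $\{0,\dots,\Delta\}$ and converge to $\rho$. So for large $n$ we have $\rho_n(j)\,j!\le w(j)$ for every $j$. With \eqref{eq:binom} and \eqref{eq:uncond}, this gives $P(g)\le e^{o(n)}W(g)$.
\end{proof}

This completes the proofs of Lemma~\ref{lem:two}, Proposition~\ref{prop:aep} and Theorem~\ref{thm:main}.

\section{Conclusion}

We derived the rate region of Delgosha and Anantharam, for both ensembles and any number of sources, from two bounds on the typical graphs of each marginal. The same bounds evaluated the marked BC entropies that appear in the region, and they gave a strong converse.

\appendix

\section{Proof of Lemma~\ref{lem:lwc}}
\label{app:lwc}

Fix a depth $h$ and a finite rooted marked graph $\tau$. Let $Z$ be the fraction of vertices whose depth $h$ neighborhood in $G_A$ is isomorphic to $\tau$. Whether a vertex $v$ is counted depends only on its depth $h$ neighborhood in $F$ and on the marks there. So $\ev{Z\mid F}$ is the integral of a fixed bounded continuous function against $U(F)$. By the convergence of $U(F)$, it tends in probability to the $\mu_A$-probability that the depth $h$ neighborhood of the root is $\tau$.

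Given $F$, vertices at distance greater than $2h$ contribute independently to $Z$. In both ensembles, the expected number of vertices within distance $2h$ of a given vertex is bounded in $n$. Hence $\ev{\operatorname{Var}(Z\mid F)}=O(1/n)$, and $Z$ has the same limit in probability as $\ev{Z\mid F}$. There are countably many pairs $(h,\tau)$, and convergence of all these frequencies implies weak convergence on $\mG_*$. The lemma follows.

\section{Proof of Lemma~\ref{lem:simple}}
\label{app:simple}

We use the standard switching method. Call a pair \emph{bad} if it forms a loop or is parallel to another pair. Since $\sum_v\binom{D_v}{2}\le m\Delta$, the expected number of bad pairs is at most
\[
\frac{m\Delta}{2m-1}+\frac{2(m\Delta)^2}{(2m-1)(2m-3)}.
\]
By Markov's inequality, there is an integer $K=K(\Delta)$ such that at least half of all pairings have at most $K$ bad pairs.

Take such a pairing and a bad pair $\{s,t\}$ in it. Choose a pair $\{s',t'\}$ that is not bad and whose end vertices are neither equal nor adjacent to those of $\{s,t\}$. This is possible for large $m$, since at most $K+2\Delta(\Delta+1)$ pairs are excluded. Replace the two pairs by $\{s,s'\}$ and $\{t,t'\}$. Neither new pair is bad, so the number of bad pairs decreases. After at most $K$ switches, the pairing gives a simple graph.

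Switches are reversible, and any pairing admits $m(m-1)$ of them. A given pairing can therefore be reached in at most $K$ switches from at most $m^{2K}$ pairings. So the fraction of pairings that give a simple graph is at least $\frac12m^{-2K}$.

\begin{thebibliography}{99}

\bibitem{BD} O.~Baker and C.~P. Dettmann. Entropy and distributed source coding of connected soft random geometric graphs. arXiv:2605.04703, 2026.

\bibitem{Bol} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. \emph{European Journal of Combinatorics}, 1:311--316, 1980.

\bibitem{BC} C.~Bordenave and P.~Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probability Theory and Related Fields}, 163:149--222, 2015.

\bibitem{Cover} T.~M. Cover. A proof of the data compression theorem of Slepian and Wolf for ergodic sources. \emph{IEEE Transactions on Information Theory}, 21:226--228, 1975.

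\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{DA} P.~Delgosha and V.~Anantharam. Distributed compression of graphical data. arXiv:1802.07446, 2018. Theorem numbers refer to the revised version.

\bibitem{DAent} P.~Delgosha and V.~Anantharam. A notion of entropy for stochastic processes on marked rooted graphs. arXiv:1908.00964, 2019.

\bibitem{Doku} K.~Doku-Amponsah. Asymptotic equipartition properties for simple hierarchical and networked structures. arXiv:1006.2523, 2010.

\bibitem{Fou} N.~Fountoulakis. Percolation on sparse random graphs with given degree sequence. arXiv:math/0703269, 2007.

\bibitem{Han} T.~S. Han. \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.

\bibitem{vdH} R.~van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press, 2024.

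\bibitem{JanPerc} S.~Janson. On percolation in random graphs with given vertex degrees. arXiv:0804.1656, 2008.

\bibitem{JanSimple} S.~Janson. The probability that a random multigraph is simple. \emph{Combinatorics, Probability and Computing}, 18:205--225, 2009.

\bibitem{MK} S.~Miyake and F.~Kanaya. Coding theorems on correlated general sources. \emph{IEICE Transactions on Fundamentals}, E78-A:1063--1070, 1995.

\bibitem{SW} D.~Slepian and J.~K. Wolf. Noiseless coding of correlated information sources. \emph{IEEE Transactions on Information Theory}, 19:471--480, 1973.

\end{thebibliography}

\end{document}
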